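\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}

\title{A short proof of the complete intersection theorem for multisets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$, $t$ and $m$ be positive integers with $t\le k$. For $m\ge 2k-t$, the largest $t$-intersecting families of $k$-multisets of $[m]$ are known: F\"uredi, Gerbner and Vizer found their size, and Meagher and Purdy their structure. We derive both results from the Ahlswede--Khachatrian theorem by a single construction. Ordinary shifting turns any $t$-intersecting family of $k$-multisets of $[m]$ into a $t$-intersecting family of $k$-subsets of $[m+k-1]$ whose traces on $[m]$ are the original supports. The construction works for every $m$, so it also extends the upper bound to $m<2k-t$.
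\end{abstract}

\section{Introduction}\label{intro}

We give a short proof of the theorem of Meagher and Purdy \cite[Theorem~4.1]{MP16} on the size and structure of the largest $t$-intersecting families of multisets. As in their paper, the starting point is the Ahlswede--Khachatrian theorem for sets. No other result is assumed.

This section fixes the notation and describes the earlier proof. Section~\ref{sets} collects what we need about set systems, and Section~\ref{transfer} shows how to pass from multisets to sets. The main theorem is stated and proved in Section~\ref{main}. Section~\ref{open} concerns smaller ground sets.

\subsection{Notation and definitions}

We write $[x,y]$ for the set of integers $i$ with $x\le i\le y$, and $[y]$ for $[1,y]$. A \textsl{$k$-multiset} of $[m]$ is an unordered selection of $k$ elements of $[m]$ with repetition allowed. If $A$ is a multiset, then $\mathrm m(i,A)$ is the number of copies of $i$ in $A$, and the \textsl{support} $S_A$ is the set of elements that occur in $A$. Intersections are counted with multiplicity:
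\[
|A\cap B|=\sum_i\min\{\mathrm m(i,A),\mathrm m(i,B)\}.
\]
A family of sets or multisets is \textsl{$t$-intersecting} if $|A\cap B|\ge t$ for any two members $A$ and $B$. A \textsl{$t$-star} is the family of all $k$-multisets of $[m]$ that contain one given $t$-multiset. Two families are \textsl{isomorphic} if a permutation of the ground set carries one to the other.

Throughout, $1\le t\le k$ and $n=m+k-1$. For $0\le r\le k-t$, put
\begin{align*}
\cF_{(r)}&=\{F : F\text{ is a $k$-subset of }[n],\ |F\cap[t+2r]|\ge t+r\},\\
\cG_{(r)}&=\{A : A\text{ is a $k$-multiset of }[m],\ |S_A\cap[t+2r]|\ge t+r\}.
\end{align*}
We use these families only when $t+2r\le n$ and $t+2r\le m$, respectively. Both are $t$-intersecting, since two $(t+r)$-subsets of $[t+2r]$ share at least $t$ points.

A nonempty set $S\subseteq[m]$ with $|S|\le k$ is the support of $\binom{k-1}{k-|S|}$ multisets of size $k$. The same number of $k$-subsets of $[n]$ meet $[m]$ in exactly $S$, and every $k$-subset of $[n]$ meets $[m]$. Hence
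\begin{equation}\label{count}
|\cG_{(r)}|=|\cF_{(r)}|\qquad\text{whenever } t+2r\le m .
\end{equation}
Every $t$-star has $\binom{n-t}{k-t}=|\cF_{(0)}|$ members.

\subsection{Background}

Meagher and Purdy \cite{MP11} extended the Erd\H os--Ko--Rado theorem \cite{EKR} to multisets by means of a bijection between the $k$-multisets of $[m]$ and the $k$-subsets of $[n]$ under which supports become traces on $[m]$. Such a bijection takes intersecting families to intersecting families. For $t>1$ it may destroy the $t$-intersection property, because it ignores repeated common elements.

F\"uredi, Gerbner and Vizer \cite{FGV} overcame this for $m\ge 2k-t$. Their \textsl{down-compression} changes a $t$-intersecting family of multisets into one of the same size whose supports are $t$-intersecting, and this yields the sharp bound. Since the supports are altered along the way, the extremal families require more work. Meagher and Purdy \cite[Lemmas~4.5--4.7]{MP16} first identify the compressed extremal families. They then undo the compression one step at a time, with separate case analyses for $\cG_{(r)}$, $r>0$, and for $t$-stars.

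We instead let the bijection depend on the family. It can then preserve both the supports and the $t$-intersection property (Proposition~\ref{key}). No down-compression or kernels are needed, and no step has to be undone, because the extremal families can be recognized from their supports.

Several ingredients come from the earlier papers. The $k-1$ extra points and the correspondence between supports and traces are from \cite{MP11}. Drawing a multiset as columns of cells, and eliminating the top cell of one column at a time, are ideas from the second proof in \cite{FGV}. There the cells are moved to other columns, whereas here they are moved to the extra points by the classical shift of \cite{EKR}. The pair of sets used in Case~2 of Section~\ref{main} refines a pair used in \cite[Lemma~4.5]{MP16}.

\section{Theorems for set systems}\label{sets}

Call an integer $r\in[0,k-t]$ \textsl{admissible} for $(n,k,t)$ if
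\begin{equation}\label{adm}
(k-t+1)\left(2+\frac{t-1}{r+1}\right)\le n\le (k-t+1)\left(2+\frac{t-1}{r}\right),
\end{equation}
where the second inequality is omitted when $r=0$. An admissible value exists exactly when $n>2k-t$.

\begin{theorem}[Ahlswede and Khachatrian \cite{AK}]\label{AK}
Let $r$ be admissible for $(n,k,t)$. A $t$-intersecting family of $k$-subsets of $[n]$ has at most $|\cF_{(r)}|$ members. Unless $t=1$ and $n=2k\ge6$, equality holds precisely for the families isomorphic to some $\cF_{(s)}$ with $s$ admissible.
\end{theorem}

Let $\cF$ be a family of $k$-sets and let $c$ and $u$ be distinct points. The \textsl{shift} $c\to u$ replaces a member $F$ by $F^*=(F\setminus\{c\})\cup\{u\}$ whenever $c\in F$, $u\notin F$ and $F^*\notin\cF$. We then say that $F$ \textsl{moves}. All other members stay as they are, so distinct members remain distinct. We include the standard proof of the following fact.

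\begin{lemma}[Erd\H os, Ko and Rado \cite{EKR}]\label{shift}
A shift of a $t$-intersecting family is $t$-intersecting.
\end{lemma}

\begin{proof}
The intersection of two members can shrink only if one of them, $F$, moves, while the other, $H$, stays and has $c\in H$ and $u\notin H$. In that case $H^*\in\cF$, and so $|F^*\cap H|=|F\cap H^*|\ge t$.
\end{proof}

\section{From multisets to sets}\label{transfer}

The next proposition places no restriction on $m$.

\begin{prop}\label{key}
Let $\cG$ be a $t$-intersecting family of $k$-multisets of $[m]$. There is an injection $\varphi$ from $\cG$ to the $k$-subsets of $[n]$ such that
\begin{enumerate}
\item $\varphi(A)\cap[m]=S_A$ for every $A\in\cG$, and
\item $\varphi(\cG)$ is $t$-intersecting.
\end{enumerate}
\end{prop}

\begin{proof}
Regard $(i,h)\in[m]\times[k]$ as the \textsl{cell} at height $h$ in column $i$. Replace each $A\in\cG$ by the $k$-set $\{(i,h):h\le \mathrm m(i,A)\}$. This preserves the sizes of intersections. Add $k-1$ new points $u_1,\dots,u_{k-1}$ to the ground set.

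We delete the cells of height at least $2$ one at a time, always choosing the highest remaining cell of some column. Before deleting a cell $c$, we apply the shifts
\[
c\to u_1,\quad c\to u_2,\quad\dots,\quad c\to u_{k-1}
\]
to the current family, in this order. We must show that these shifts remove $c$ from every member.

Call a cell \textsl{covered} if there is a remaining cell directly above it, and let the \textsl{weight} $w(F)$ of a set $F$ be its number of covered cells. We claim that, at the start and after each deletion, every member $F$ satisfies the following.
\begin{enumerate}
\item[(a)] $F$ contains no deleted cell, and its cells in each column form an initial segment of that column.
\item[(b)] If $u_j\in F$, then $j+w(F)<k$.
\end{enumerate}
This is clear at the start. Suppose that it holds when $c=(i,h)$ is chosen. As $c$ is not covered, the shifts $c\to u_j$ do not change the weight of any member.

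Let $F$ be a member containing $c$, and put $q=k-w(F)$. By (a), $F$ contains the covered cell $(i,h-1)$ as well as the uncovered cell $c$, so $1\le q\le k-1$. By (b), no member of weight $k-q$ contains $u_q$, and this remains true during the first $q-1$ shifts. So if $F$ has not moved before the shift $c\to u_q$, then $u_q\notin F$ and $(F\setminus\{c\})\cup\{u_q\}$ is not a member, and $F$ moves at that shift.

Thus every member $F$ containing $c$ exchanges it for some $u_j$ with $j+w(F)\le k$, and (a) holds after $c$ is deleted. The deletion raises no weight. It also uncovers $(i,h-1)$, which lowers by one the weight of every member that moved. Hence (b) holds as well, and the claim follows.

In the end only the points $(i,1)$ and $u_j$ remain. Rename them $i$ and $m+j$, and let $\varphi(A)$ be the set into which $A$ has been transformed. Shifts keep members distinct, so $\varphi$ is injective. No shift involved a cell of height $1$, which gives the first property. Lemma~\ref{shift} gives the second.
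\end{proof}

\section{$t$-intersecting multisets}\label{main}

We can now prove the main theorem.

\begin{theorem}[F\"uredi, Gerbner and Vizer \cite{FGV}; Meagher and Purdy \cite{MP16}]\label{thm}
Let $1\le t\le k$ and $m\ge 2k-t$, and let $r$ be admissible for $(m+k-1,k,t)$. If $\cG$ is a $t$-intersecting family of $k$-multisets of $[m]$, then
\[
|\cG|\le|\cG_{(r)}|.
\]
Equality holds if and only if either
\begin{enumerate}
\item $\cG$ is isomorphic to $\cG_{(s)}$ for an admissible $s>0$, or
\item $\cG$ is a $t$-star and $0$ is admissible.
\end{enumerate}
\end{theorem}

This combines the two parts of \cite[Theorem~4.1]{MP16}. If the inequalities in \eqref{adm} are strict, then $r$ is the only admissible value. If the first is an equality and $r<k-t$, then the admissible values are $r$ and $r+1$. (Equality with $r=k-t$ can occur here only for $k\le2$. No multiset then satisfies the condition defining $\cG_{(r+1)}$, and that family must be left out of the statement in \cite{MP16}.)

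\begin{proof}
If $k=t$, then $\cG$ has at most one member and the result is immediate. Assume that $k>t$, so that $m\ge3$.

Let $\varphi$ be as in Proposition~\ref{key}, and put $\cF=\varphi(\cG)$. Every admissible $s$ satisfies $t+2s\le 2k-t\le m$. Theorem~\ref{AK} and \eqref{count} therefore give
\[
|\cG|=|\cF|\le|\cF_{(r)}|=|\cG_{(r)}|,
\]
and they show that all the listed families attain this bound.

Now suppose that equality holds. We determine $\cG$ by induction on $t$; the induction hypothesis is needed only in Case~3, which cannot occur for $t=1$. The exception in Theorem~\ref{AK} does not arise, since $t=1$ and $k\ge3$ give $n\ge 3k-2>2k$. So there are an admissible $s$ and a set $X\subseteq[n]$ of size $t+2s$ such that
\[
\cF=\{F\subseteq[n]: |F|=k,\ |F\cap X|\ge t+s\}.
\]
Put $D=X\setminus[m]$. Then
\begin{equation}\label{D}
|D|<t+s .
\end{equation}
Otherwise $\{1\}\cup[m+1,n]$ and $\{2\}\cup[m+1,n]$ would both lie in $\cF$, and $\cG$ would have two members with the disjoint supports $\{1\}$ and $\{2\}$.

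\medskip
\noindent\textbf{Case 1: $D=\emptyset$.}
The support of each member of $\cG$ contains at least $t+s$ points of $X\subseteq[m]$. So $\cG$ is contained in a copy of $\cG_{(s)}$, and the sizes force it to equal that copy. When $s=0$, this is a $t$-star.

\medskip
\noindent\textbf{Case 2: $D\ne\emptyset$ and $s>0$.}
We obtain a contradiction. Choose a $(t+s)$-subset $Y$ of $X$ such that $E=Y\cap D$ has size $\max\{1,|D|-s\}$. By \eqref{D}, we have $1\le|E|\le t$. Extend $Y$ to a member $F$ of $\cF$ by adding $k-t-s$ points of $[m]\setminus X$. There is room for these because $m-|X|\ge 2(k-t-s)$. The multiset $A=\varphi^{-1}(F)$ has support $F\setminus E$, of size $k-|E|<k$, so some $x\in[m]$ is repeated in $A$.

Since $|Y|>t$ and $x\notin E$, there is a $t$-set $I$ with $E\subseteq I\subseteq Y\setminus\{x\}$. Let $F'$ consist of $I$, the $s$ points of $X\setminus Y$, and $k-t-s$ points outside $X\cup F$. There is room for these because $n-|X\cup F|=n-k-s\ge k-t-s$. Then $F'\in\cF$ and $F\cap F'=I$. Put $A'=\varphi^{-1}(F')$.

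The supports of $A$ and $A'$ share exactly $t-|E|$ points. Beyond one copy of each point of its support, $A$ has $|E|$ further elements. At least one of these is a copy of $x$, and $x$ does not occur in $A'$. Hence
\[
|A\cap A'|\le (t-|E|)+(|E|-1)=t-1,
\]
which is impossible.

\medskip
\noindent\textbf{Case 3: $D\ne\emptyset$ and $s=0$.}
By \eqref{D}, we have $t\ge2$ and there is a point $y\in X\cap[m]$. Every member of $\cF$ contains $y$, and hence so does every member of $\cG$. Removing one copy of $y$ from each member of $\cG$ leaves a $(t-1)$-intersecting family $\cG'$ of $(k-1)$-multisets of $[m]$. Its size is $\binom{n-t}{k-t}$, which is the size of a $(t-1)$-star of $(k-1)$-multisets.

We have $m\ge2(k-1)-(t-1)$. Also, since $0$ is admissible and $k>t$,
\[
n-1\ge(t+1)(k-t+1)-1>t(k-t+1).
\]
Thus $0$ is the only admissible value for $(n-1,k-1,t-1)$. By induction $\cG'$ is a $(t-1)$-star, and so $\cG$ is a $t$-star.
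\end{proof}

\section{Open questions}\label{open}

The range $2<m<2k-t$ is left open in \cite{FGV} and \cite{MP16}, because down-compression is not available there. Proposition~\ref{key}, Theorem~\ref{AK} and \eqref{count} immediately give the following for every $m$.

\begin{cor}\label{cor}
Let $r$ be admissible for $(m+k-1,k,t)$. A $t$-intersecting family of $k$-multisets of $[m]$ has at most $|\cF_{(r)}|$ members. If $m\ge t+2r$, then $\cG_{(r)}$ attains this bound.
\end{cor}

For example, when $k=10$ and $t=2$, Theorem~\ref{thm} requires $m\ge18$, while Corollary~\ref{cor} gives the exact maximum for all $m\ge11$.

Two questions are not settled here. The first is whether the description of the extremal families in Theorem~\ref{thm} remains valid whenever $m\ge t+2r$. The second is to find the maximum size when $m<t+2r$ for every admissible $r$, or when no value is admissible. Meagher and Purdy \cite[Section~5]{MP16} conjecture that the maximum is always attained by a family of the form $\{A:|A\cap T|\ge t+s\}$, where $T$ is a $(t+2s)$-multiset.

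\end{document}
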